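\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\PNP}{\mathsf{P}^{\mathsf{NP}}}
\newcommand{\Gap}{\mathsf{Gap}}

\title{Reaping without Capturing: Kalah is PSPACE-complete\\ without Captures, and its Score is Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalah is a two-player sowing game. Dickey and Mader recently proved that deciding the winner of a position with unary stone counts is $\PSPACE$-complete. Their reduction depends on captures, and they left the game without captures open. We prove that it too is $\PSPACE$-complete. We also show that, with or without captures, the winner is hard to identify even when one player is promised to take almost all of the $M$ stones. With captures, this holds when the loser can be held to $M^\varepsilon$ stones, for any fixed $\varepsilon>0$. Without captures, it holds when the loser can be held to $M^{4/5}$ stones, and the exponent cannot be lowered to $1/10$ unless $\PSPACE=\PNP$. All results hold with empty initial stores, with or without the bonus rule.

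Our reductions are contests for spare moves. Alice owns large piles that she must avoid sowing until Bob's row is empty. Without captures, we encode a quantified formula in an intermediate game of cards and levers, in which Bob's moves create debts and Alice must pay each debt on time.
\end{abstract}

\section{Introduction}

In Kalah, two players take turns emptying a pit and sowing its stones around a board, and each tries to gather the most stones in a store. Small boards have been solved by computer~\cite{IDU}. For boards of growing size, Dickey and Mader~\cite{DM} showed that deciding the winner is $\PSPACE$-complete. In their simulation the players affect each other only through captures, and their winning strategies are shown to secure a strict majority of the stones.

This leaves two questions about where the difficulty lies. Is sowing alone hard? And is the game still hard when it is not close? We answer both affirmatively.

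\subsection{The problem and our results}

\begin{definition}[Generalized Kalah]
A board of width $N$ has columns $1,\ldots,N$, each containing a pit of Alice and an \emph{opposite} pit of Bob. Alice sows rightward to her store, and Bob leftward to his. A move empties a nonempty pit of the mover. Its stones are dropped one by one along the cycle formed by the mover's row, the mover's store and the opponent's row.

Suppose the last stone falls in an empty pit of the mover. Under the \emph{empty capture rule}, that stone and the contents of the opposite pit go to the mover's store. Under the \emph{nonempty-opposite rule}, this happens only if the opposite pit is nonempty. \emph{Without captures}, it never happens.

As soon as a row is empty, the game ends and both players add their remaining stones to their own stores. Until then they alternate, except that the optional \emph{bonus rule} grants another move when the last stone is sown into the store. A player wins by finishing with strictly more stones than the other.
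\end{definition}

Counts are written in unary, and $M$ is the total number of stones. For $0<\gamma<1$, an instance of $\Gap(\gamma)$ is a position with empty stores, Alice to move and $M^\gamma<M/2$. It is promised that one player has a strategy that leaves the other at most $M^\gamma$ stones. The question is which player.

\begin{theorem}\label{thm:main}
The following hold with or without the bonus rule.
\begin{enumerate}
\item Without captures, deciding whether Alice wins a unary Kalah position is $\PSPACE$-complete. Even $\Gap(4/5)$ is $\PSPACE$-hard.
\item With captures, $\Gap(\varepsilon)$ is $\PSPACE$-hard for every fixed $0<\varepsilon<1$. One family of positions serves both capture rules.
\end{enumerate}
In each part the positions do not depend on the bonus rule.
\end{theorem}

\paragraph{Our results.} Part~1 settles the capture-free question of~\cite[Section~10]{DM}, and part~2 strengthens the lower bound in the main theorem of that paper. We also obtain the following.
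\begin{itemize}
\item \emph{Approximation.} With captures, Alice's optimal score is $\PSPACE$-hard to approximate within $M^{1-\varepsilon}$, although it always lies between $0$ and $M$. Without captures, it is hard within $M^{1/5-\varepsilon}$ (Corollary~\ref{cor:approx}).
\item \emph{A limit on the gap.} Without captures, $\Gap(1/10)$ can be solved in $\PNP$ (Proposition~\ref{prop:limit}). So part~2 does not extend to that game unless $\PSPACE=\PNP$.
\end{itemize}

\subsection{Prior work}

The closest work is~\cite{DM}, from which we take the polynomial bound on the length of play. Our lower bound without captures is independent of its reduction. Part~2 uses its hardness theorem for Line Kalah, stated as Theorem~\ref{thm:line} below. It also borrows the ideas of adding payloads to targets and of treating moves outside the line as passes.

We often let a player select the pile nearest to the store. This is the collection strategy of~\cite[Lemma~9.4]{DM}, and a similar rule governs the solitaire Tchoukaillon~\cite{BL}. The triangular numbers in Lemma~\ref{lem:round} are familiar from open mancala~\cite{MPR}. The Simple-Kalah of Maei, Kiya, Hanaka and Ono, discussed in~\cite[Section~1.2]{DM}, also has no captures, but it has a different ending rule and is not covered here. Condon, Feigenbaum, Lund and Shor~\cite{CFLS} obtained $\PSPACE$-hardness of approximation from probabilistically checkable debates. Our gaps come directly from the rules of Kalah.

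\section{Proof overview}

\paragraph{Spare moves.} Almost all stones start in \emph{prize} piles next to Alice's store. Sowing a prize pile gives most of it to Bob, so Alice wants Bob to run out of moves first. Many of her other pits are \emph{walls}, piles whose sowing gives Bob more spare moves than it gives her. Walls and prize piles are called \emph{heavy}. If Alice selects any heavy pit, Bob outlasts her and she has to sow them all. Heavy pits therefore act as places where stones disappear.

\paragraph{Debts.} Without captures, Alice's spare moves come from a long \emph{runway}, along which a stone can be moved about $N$ times. Bob's come from piles called \emph{feeders}. Each feeder lets him wait for a prescribed time, so it obliges Alice to bring a prescribed number of stones to the runway.

\paragraph{Levers.} Alice obtains those stones from a \emph{workshop} at the start of her row. A feeder adds a stone to an initial part of the workshop, and certain piles of Alice, the \emph{levers}, add a stone to a final part. To pay on time she must use one of the two levers of each variable too early. The remaining levers describe an assignment, and she can pay the last debt only if it satisfies the formula.

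\paragraph{Captures.} With captures, we start from Line Kalah. If Alice saves every target, a \emph{trigger} pile becomes just large enough to send a stone past a row of walls. This stone starts a chain of additional moves, with which she outlasts Bob.

\paragraph{Organization.} Section~\ref{sec:prelim} fixes notation and analyzes the lever game. Sections~\ref{sec:construction}--\ref{sec:true} prove part~1 of Theorem~\ref{thm:main}, and Section~\ref{sec:captures} proves part~2. Section~\ref{sec:consequences} gives consequences and open questions. The appendices contain two longer counting arguments.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We number each player's pits $1,\ldots,N$ in the direction of sowing, and call these numbers \emph{positions}. The pit at position $p$ has \emph{distance} $N+1-p$. A \emph{pile} is a nonempty pit, and the \emph{foremost} pile is the one of least distance. A sow \emph{reaches} a pit if it puts a stone there. We write $x_+=\max\{x,0\}$.

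We reduce from closed formulas $\mathcal Q_1x_1\cdots\mathcal Q_nx_n\,\varphi$, where $\varphi$ is a conjunction of $C$ clauses. Their truth is $\PSPACE$-complete~\cite{SM}. By adding a variable, we assume that $x_n$ is existential and that $x_n\vee\neg x_n$ is a clause.

\subsection{The lever game}

\begin{definition}[Lever game]
There are \emph{levers} $1,\ldots,r$, each with a \emph{threshold} $\theta_i$ and a \emph{value} $v_i\ge0$. Every literal has its own lever, of value zero. There are also \emph{cards}, each of which has a \emph{price} and \emph{reaches} an initial interval of the levers.

Bob plays all the cards, one at a time, in any order. Before the first card and after each card, Alice pulls any number of levers in sequence. A lever can be pulled only once. The \emph{level} of lever $i$ is the number of played cards that reach it plus the number of pulled levers $j<i$. A pulled lever is \emph{charged} if its level was at least $\theta_i$ when it was pulled, and \emph{spoiled} otherwise.

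Alice's \emph{income} is the total value of the charged levers, plus a \emph{premium} of $1$ if every clause has a literal whose lever is charged. Her \emph{debt} is the total price of the played cards. She wins if her income is at least her debt whenever she finishes pulling.
\end{definition}

Our instance has one \emph{stage} for each variable, with the stages arranged in the order $1,\ldots,n$. Put $w_i=16n^3+n-i$. Table~\ref{tab:stages} lists the levers of stage $i$. The levers $T_i$ and $F_i$ belong to $x_i$ and $\neg x_i$, and the others are \emph{paying levers}. A \emph{local} level or threshold is the actual one minus the number of levers in earlier stages.

\begin{table}[ht]
\centering
\begin{tabular}{l cccc @{\qquad\qquad} ccccc}
\toprule
&\multicolumn{4}{l}{Existential stage}&\multicolumn{5}{l}{Universal stage}\\
Levers, in order&$T_i$&$F_i$&$P_i$&$Z_i$&$Z_i$&$T_i$&$P_i$&$F_i$&$Q_i$\\
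\midrule
Local threshold&2&3&2&5&2&1&1&4&4\\
Value&0&0&$w_i$&$w_i$&$w_i$&0&$w_i$&0&1\\
\bottomrule
\end{tabular}
\caption{The stages. As the only exception, $Z_n$ has value $w_n-1$.}
\label{tab:stages}
\end{table}

Stage $i$ has two cards. The card $b_i$ reaches through the end of the stage. At an existential stage $a_i$ does the same, and both cost $w_i$. At a universal stage $a_i$ reaches only through $Z_i$ and costs $w_i$, while $b_i$ costs $w_i+1$. The total price is the total value plus one. We number the cards $1,\ldots,2n$ in the order $a_1,b_1,a_2,b_2,\ldots$

\begin{lemma}[Lever game]\label{lem:lever}
If the formula is false, Bob wins the lever game. If it is true, Alice has a winning strategy that pulls every lever and needs the premium only after the last card.
\end{lemma}
\begin{proof}
Call a play \emph{orderly} if Bob plays the cards stage by stage, in either order within a stage.

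\emph{False formulas.} Bob makes an orderly play and follows a falsifying strategy. At a universal stage he starts with $a_i$ to make $x_i$ false and with $b_i$ to make it true. At an existential stage he reads $x_i$ as false exactly when $T_i$ is spoiled before his second card. Suppose Alice wins. The last debt requires the premium and every paying lever, so she never spoils a paying lever.

Consider the time just before the second card of stage $i$. The lever $Z_i$ is below its threshold, so it is unpulled. No played card reaches a stage $j>i$. Hence the local level of a lever of such a stage is at most the number of pulled levers before it in that stage, minus one. In particular $Z_j$ is unpulled. It follows that $P_j$ has local level at most $1$ at an existential stage, and that $P_j,Q_j$ have local levels at most $0,2$ at a universal stage. So no later stage gives income. Neither $T_n$ nor $F_n$ can be charged before the last card, so there is no premium yet. Earlier stages give at most their own price. Stage $i$ must therefore pay for its first card.

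At an existential stage this requires $P_i$, and thus that $T_i$ or $F_i$ has been pulled. That lever is spoiled. At a universal stage after $a_i$, the local level of $Q_i$ is at most $3$. So $P_i$ is required, and $T_i$ has been pulled and is spoiled. After $b_i$, the lever $Q_i$ is required. So $F_i$ has been pulled, at local level at most $3$, and is spoiled. In every case the lever of the false literal is spoiled. The assignment falsifies a clause, so Alice never earns the premium, a contradiction.

\emph{True formulas.} In an orderly play Alice follows a satisfying strategy and pulls levers as below. Every unstarred lever is charged.
\begin{center}
\begin{tabular}{llll}
\toprule
Stage&$x_i$&After the first card&After the second card\\
\midrule
existential&true&$F_i^*,P_i$&$T_i,Z_i$\\
existential&false&$T_i^*,P_i$&$F_i,Z_i$\\
universal, $a_i$ first&false&$T_i^*,P_i$&$Z_i,F_i,Q_i$\\
universal, $b_i$ first&true&$T_i,P_i,F_i^*,Q_i$&$Z_i$\\
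\bottomrule
\end{tabular}
\end{center}
This pays every debt, using the premium only for the last.

Against an arbitrary order she answers an imagined orderly play. After $2i$ cards she imagines that $\{1,\ldots,2i\}$ has been played. After $2i-1$ cards she imagines $\{1,\ldots,2i-1\}$ if this is the real set, and $\{1,\ldots,2i-2,2i\}$ otherwise. The reach of a card is nondecreasing in its number, so every real level is at least the imagined level. No card costs more than a card of an earlier stage, so the real debt is at most the imagined debt. Hence she wins the real play.
\end{proof}

\section{The construction}\label{sec:construction}

There are no captures in Sections~\ref{sec:construction}--\ref{sec:true}. Let $X$ be an even integer, and put
\[
N=X^{32},\qquad K=X^{20},\qquad \Gamma=X^9,\qquad \nu=r+2n,\qquad m=8r\nu.
\]
A unit of income will be $m$ stones. We write $O^*(f)$ for a quantity bounded in absolute value by $f$ times a fixed polynomial in the formula size, and $o(f)$ for $O^*(f/X)$. We use finitely many such estimates, and choose $X$ to be a sufficiently large polynomial in the formula size.

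\subsection{The workshop}

The workshop consists of Alice's pits $1,\ldots,W$. Some of them are \emph{live}, and all the others are walls. We identify a pit with its position.

The last live pits are the \emph{test pits}. For each occurrence of a literal $\lambda$ in a clause $c$ and each $1\le\mu\le m$, there is a \emph{wire} $(\lambda,c,\mu)$. The wires come first, grouped by literal. They are followed by the \emph{clause gates} $(c,\mu)$, and then by a single \emph{outlet} $z$. Let $g$ be the number of test pits, and put $\Delta=g+\nu+1$.

Before the test pits, each lever $i$ in turn has a \emph{bank} of gates followed by a \emph{lever pit} $\ell_i$. The bank of a paying lever has $mv_i$ gates. The bank of a literal with $q$ wires has $q\Delta$ gates. If there are $s$ bank gates and lever pits in all, they lie at $\Gamma,2\Gamma,\ldots,s\Gamma$. Put $y_j=(s+1)\Gamma+j\Delta$. The test pits lie at $y_1,\ldots,y_g$, and $W=y_{g+1}$. Thus $X^9\le W=O^*(X^9)$.

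A live pit $x$ starts with $e(x)-x$ stones, where its \emph{end} $e(x)$ is given in Table~\ref{tab:ends}. There $\beta(x)$ is the number of live pits $x'<x$ with $e(x')\ge x$, so the ends are defined from left to right. Every stone that $x$ receives before its first selection extends that sow by one pit. For a test pit we have $\beta(x)+1\le r+g<\Delta$, and also $\beta(z)+(C-1)m\le r+g$. So all counts are positive, and the end of a wire or clause gate lies less than $\Delta$ before the pit named in the table, its \emph{destination}.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
Live pit $x$&End $e(x)$\\
\midrule
$j$-th bank gate of lever $i$&$\ell_i-\theta_i-(j-1)$\\
pit of a paying lever&$W$\\
pit of a literal with wires $y_{j+1},\ldots,y_{j+q}$&$y_j$ (take $j=0$ if $q=0$)\\
wire $(\lambda,c,\mu)$&$(c,\mu)-\beta(x)-1$\\
clause gate&$z-\beta(x)-1$\\
outlet&$W-\beta(z)-(C-1)m$\\
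\bottomrule
\end{tabular}
\caption{The ends of the live pits.}
\label{tab:ends}
\end{table}

\subsection{The board}

A wall at distance $d$ holds $d+N$ stones. The runway consists of Alice's pits $W+1,\ldots,N-K$. Its first pit holds $m/2$ stones and the rest are empty. Her last $K$ pits are prize pits, and the one at distance $d$ holds $d+N/2$ stones.

Suppose card $k$ has price $\pi_k$ and reaches through lever $i$. Its feeder is a pile of $d_k+\ell_i$ stones in Bob's pit at distance
\[
d_k=\bigl\lfloor\sqrt{2mN\pi_k}\bigr\rfloor+k.
\]
These distances are distinct, and $d_k^2/2=mN\pi_k+o(N)$. A feeder is \emph{fired} when its pit is first selected, and that sow reaches Alice's pits $1,\ldots,\ell_i$. Bob's other pits and both stores are empty, and Alice moves first.

Let $S_0$ be the number of stones initially outside heavy pits. Then
\begin{equation}\label{eq:mass}
S_0=O^*(X^{16})<K,\qquad M=KN/2+S,\quad\text{where }0\le S\le 2NW+K^2+S_0\le3NW.
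\end{equation}
For the last inequality one may use $W\ge2X^9$. Until Alice selects a heavy pit, every sow has at most $S_0$ stones. So none of her sows reaches her store, and none of Bob's returns to his row.

\subsection{What the workshop produces}

We read the firing of a feeder as playing its card, and the first selection of $\ell_i$ as pulling lever $i$. This defines levels, income and debt in a Kalah play. The \emph{output} is the number of stones sown from the workshop onto the runway. Both lemmas below concern play before any heavy pit is selected.

\begin{lemma}[Intended output]\label{lem:complete}
Suppose that Alice pulls each lever by selecting its bank gates from left to right and then its lever pit, with no other workshop move in between. If a paying lever $i$ is at or above its threshold when she starts its bank, it outputs at least $mv_i$ stones. Suppose also that she pulls every lever, and that each clause has a literal whose lever was at or above its threshold when she started its bank. Then selecting the test pits from left to right outputs at least $m$ further stones.
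\end{lemma}
\begin{proof}
Every card and lever counted in the level has added a stone to each gate of the bank. So the $j$-th gate has received at least $\theta_i+j-1$ stones, and it reaches $\ell_i$. A paying lever therefore outputs at least $mv_i$ stones, and a literal lever reaches all its wires. Each test pit $x$ receives a stone from each of the $\beta(x)$ pits counted there. A wire reached by its literal receives one more, so it reaches its clause gate. Thus all $Cm$ clause gates reach $z$, which outputs at least $m$ stones.
\end{proof}

\begin{lemma}[Arbitrary output]\label{lem:sound}
Suppose that Bob reaches Alice's row only by firing feeders, each of which has received fewer than $\Gamma$ stones. However Alice plays, the output is at most $mI+r\nu$, where $I$ is her income.
\end{lemma}
\begin{proof}
A feeder reaches no live pit beyond the last lever of its card. We claim that a bank gate reaches no live pit beyond its own lever pit, and that a repeated selection of a live pit reaches only walls. If this has held so far, each bank gate or lever pit has received at most $s+2n<\Gamma$ stones, and each test pit at most $r+g<\Delta$. The spacing then gives the claim for the next move.

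Consequently the $j$-th bank gate of lever $i$ has received at most the level of $i$ plus $j-1$ stones. It can reach $\ell_i$ only if that level is at least $\theta_i$. Levels never fall and are at most $\nu$. So a lever, when pulled, has received at most $\nu$ stones if it is spoiled, and at most $\nu$ plus its bank size if it is charged. The paying levers together output at most $r\nu$ plus $m$ times their charged value.

Beyond its end, a literal lever reaches no live pit except its own wires, and it reaches those only if it is charged. Beyond its end, a wire or clause gate reaches no live pit except its destination. None of these sows reaches the runway. By the definition of $\beta$, a wire reaches its destination only if its literal is charged, and a clause gate does so only if its clause has a charged literal. The outlet therefore outputs at most $m$ stones, and outputs none unless the premium has been earned.
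\end{proof}

\section{Bob's strategy for false formulas}\label{sec:false}

\subsection{The strategy}

Let the \emph{feeder zone} be the shortest interval of Bob's pits containing all the feeders, and let $\tau$ be its length. Prices lie in $[16n^3,16n^3+n]$, so their square roots differ by at most $n/(2\sqrt{16n^3})$. Hence
\begin{equation}\label{eq:zone}
2\tau^2\le \frac{mN}{16n}+o(N).
\end{equation}
Bob plays in \emph{rounds}, each of three steps.
\begin{enumerate}
\item He fires the feeder chosen by his winning strategy in the lever game.
\item He \emph{sweeps} the feeder zone once in the direction of sowing, selecting each pile other than an unfired feeder.
\item He repeatedly selects his foremost pile, until only unfired feeders remain.
\end{enumerate}
Once Alice selects a heavy pit, he abandons the rounds and always selects his foremost pile.

\begin{lemma}[Rounds]\label{lem:round}
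The rounds satisfy the hypothesis of Lemma~\ref{lem:sound}. A complete round for card $k$ has at least $mN\pi_k-mN/(16n)-o(N)$ moves.
\end{lemma}
\begin{proof}
After step~1, every pit other than an unfired feeder holds at most one stone. Number the pits of the zone $1,\ldots,\tau$. We claim that pit $t$ sows at most $j$ stones in the sweep whenever $t\le j(j+1)/2$. An earlier pit $t'\le t-j$ satisfies $t'\le j(j-1)/2$. By induction it sows at most $j-1$ stones and does not reach $t$. So pit $t$ receives at most $j-1$ stones, which proves the claim.

Put $b=\lceil\sqrt{2\tau}\rceil=O^*(X^8)$. Every sow of the sweep has at most $b$ stones, so every pit receives at most $b$. Over all rounds a feeder receives at most $2n(b+1)<\Gamma$ stones. After the sweep the zone contains only unfired feeders. The next $b$ pits hold at most $b+1$ stones each, which is less than their distances, and later pits hold at most one. Step~3 sows only into empty pits and the store. Hence steps~2 and~3 never reach Alice's row, and they contain at most $\tau+b$ sows of more than one stone.

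Consider the sum of the distances of the stones in Bob's row outside unfired feeders. After step~1 it is $d_k^2/2-o(N)$, and at the end of the round it is zero. A sow of $c$ stones lowers it by at most $c^2$, apart from the stones that fall into unfired feeders. There are at most $2nb$ such stones, and they account for $O^*(X^{24})=o(N)$ in total. So the number of moves is at least
\[
d_k^2/2-(\tau+b)(b+1)^2-o(N)=mN\pi_k-2\tau^2-o(N).
\]
Now apply~\eqref{eq:zone}.
\end{proof}

\begin{lemma}[Collapse]\label{lem:collapse}
If Alice selects a heavy pit, and from her first such move on Bob always selects his foremost pile, then she finishes with at most $4NW$ stones.
\end{lemma}

The proof is in Appendix~\ref{app:collapse}. The idea is that one stone in every pit gives Bob about $N^2/2$ moves. It gives Alice only about $(N-K)^2/2$, because the prize pits absorb her stones.

\subsection{The theorem}

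\begin{theorem}[False formulas]\label{thm:false}
If the formula is false, Bob can hold Alice to $4NW$ stones.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:collapse} it suffices to show that Alice selects a heavy pit. Suppose she does not. Then her row stays nonempty and Bob completes all his rounds.

Consider the last move of any round, and let $D$ and $I$ be the debt and income at that time. At most $S_0$ of Bob's moves have earned a bonus, since each such move stores a stone. By Lemma~\ref{lem:round}, Alice has made at least $mN(D-1/8)-o(N)$ moves. Every move advances a stone, so at most $S_0W=o(N)$ of them were in the workshop. By Lemma~\ref{lem:sound}, at most $N(mI+r\nu+m/2)$ were on the runway. Since $r\nu=m/8$, we get $I\ge D-3/4-o(1)$, and so $I\ge D$. Thus Alice pays every debt against Bob's winning strategy from Lemma~\ref{lem:lever}, a contradiction.
\end{proof}

\section{Alice's strategy for true formulas}\label{sec:true}

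Alice keeps a queue of workshop moves, initially empty. Whenever Bob fires a feeder, she computes her answer in the lever game, using the strategy of Lemma~\ref{lem:lever}. For each lever in the answer she appends its bank gates and its lever pit to the queue. After her answer to the last card she also appends the test pits. On her turn she selects the foremost runway pile if there is one, and otherwise makes the next move in the queue.

\begin{theorem}[True formulas]\label{thm:true}
If the formula is true, Alice can hold Bob to $S_0$ stones.
\end{theorem}
\begin{proof}
We show that the strategy always supplies a move. Suppose that on Alice's turn both the runway and the queue are empty, and let $D$ be the debt. Delaying a pull can only raise its level. So by Lemma~\ref{lem:complete}, at least $mD+m/2$ stones have been on the runway, and all have left it.

Sows from outside the runway reach no position beyond $W+S_0$. Alice's runway sows meet only empty runway pits. Hence runway pits beyond $W+S_0$ never hold two stones. Each runway stone enters this part at a position at most $W+2S_0$, and then travels alone, one pit per move. Alice has therefore made at least
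\[
(mD+m/2)(N-K-W-2S_0)=mN(D+1/2)-o(N)
\]
moves. None earned a bonus, so Bob has made at least as many.

Now sum the distances of the stones in Bob's row, omitting the original stones of unfired feeders. This sum starts at zero. Firing feeder $k$ raises it by at most $d_k(d_k-1)/2$, and every other Bob move lowers it. So Bob has made at most $mND+o(N)$ moves, a contradiction.

Thus Alice never selects a heavy pit. The game ends with Bob's row empty, and she collects every heavy pile.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part~1]
The position has polynomial size and can be computed in polynomial time. By~\eqref{eq:mass} we have $M\ge X^{52}/2$, while $S_0\le4NW=O^*(X^{41})$. Since $41<52\cdot4/5$, Theorems~\ref{thm:false} and~\ref{thm:true} show that $\Gap(4/5)$ is hard. Every play has at most $(M+1)(NM+1)$ moves, also without captures~\cite[Lemma~4.1]{DM}. So depth-first search decides the winner in polynomial space.
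\end{proof}

\section{From Line Kalah to a large gap}\label{sec:captures}

In \emph{Line Kalah}~\cite[Definition~3.1]{DM} the board has $D$ columns and no stores. Sowing and captures work as in Kalah, but captured stones and stones sown off the end of a row are discarded. Alice moves first and may pass. Some of her pits are \emph{targets}, and a target at column $x$ holds at least $D-x+1$ stones. She \emph{saves} a target by selecting it. Bob wins by capturing an unsaved target, and Alice wins if his row empties without such a capture.

\begin{theorem}[{Dickey and Mader~\cite[Theorem~5.1 and Corollary~8.8]{DM}}]\label{thm:line}
From a quantified formula one can compute in polynomial time a unary Line Kalah position, with at least one target, such that the following hold under either capture rule. If the formula is false, Bob wins. If it is true, Alice can prevent every capture of an unsaved target, even if Bob may pass. She does so without passing until all targets are saved or Bob's row is empty, and one of these events occurs after finitely many moves.
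\end{theorem}

\subsection{The board}

Let this line position have $M_0$ stones, the \emph{line stones}, and $p$ targets. Put $J=M_0(D+M_0^2)$ and $H=J+p+2$. Table~\ref{tab:board} lists the blocks of the board from left to right. Let $L$ be the number of columns outside the buffer, and put $R=2L^3$. In this section a wall holds $G=R+2L+1$ stones. The prize holds $G'\ge G$ stones, where $G'$ is chosen below. The stores are empty and Alice moves first.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Block&Width&Alice's pits&Bob's pits\\
\midrule
buffer&$(R+2)M$&empty&empty\\
clock&$10H+1$&walls&$0,1,0,1,\ldots,1,0$\\
lane&$5H$&empty&$0,\ldots,0,1$\\
trap&$M_0^2$&walls&empty\\
segment&$D$&line row, plus $M_0$ on each target&line row\\
trigger&$2M_0+p$&$M_0$ walls, a pile of $M_0$, then $M_0+p-1$ walls&empty\\
chain&$10H$&$2H$ cells $(1,0,1,\text{wall},\text{wall})$&empty\\
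runway&$6H$&empty&empty\\
prize&$1$&$G'$&empty\\
\bottomrule
\end{tabular}
\caption{The board for both capture rules. The pile of $M_0$ stones is the trigger.}
\label{tab:board}
\end{table}

\begin{lemma}[Heavy moves]\label{lem:heavy}
Bob never sows into his store. If Alice selects a heavy pit, she finishes with at most $M_0+5H+1+R(L+1)$ stones, however play continues.
\end{lemma}
\begin{proof}
Alice's sows reach only the rightmost $M$ pits of Bob's row, and a Bob move advances a stone by at most $M$ columns. So none of his first $R+1$ moves reaches his store. During that time Alice has stones only in her last $L$ pits. Sum the distances of those stones in her row that have been sown at least once. The first selection of a pit raises this sum by at most $L^2$, and every other move of hers lowers it. So she makes at most $L+L^3\le R$ moves. Bob earns no bonus, so he too makes at most $R$. This proves the first claim.

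A heavy move makes at least $G-2L>R$ of Bob's buffer pits nonempty. Alice cannot capture them, and each Bob move lowers their number by at most one. So the game ends with Alice's row empty. Each of her moves puts at most one of the stones it sows in her store. Her other gains come from Bob's pits outside the buffer. These start with at most $M_0+5H+1$ stones and receive at most $RL$ from her.
\end{proof}

\begin{lemma}[Light moves]\label{lem:light}
Until Alice selects a heavy pit, the following hold.
\begin{enumerate}
\item The trigger receives one stone for each target saved before being captured, and no other stones. No sow from the segment reaches the chain.
\item Alice never sows into her store. The segment evolves as in Line Kalah, with moves outside it acting as passes.
\item Bob makes at most $J$ moves with line stones. His clock and lane supply exactly $5H+1$ moves under the empty capture rule, and exactly $10H$ under the nonempty-opposite rule.
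\end{enumerate}
\end{lemma}
\begin{proof}
Regard the $M_0$ added stones of a target as the last ones sown. A save then has its usual effect within the segment, and ends between $M_0+1$ and $2M_0$ columns beyond it. Any other sow from the segment has at most $M_0$ stones. This proves item~1.

The trigger can therefore deliver at most one stone to the chain, at its first pit. A cell with at most three stones outside its walls passes at most one stone on, to the pit just after it. So at most one stone enters the runway, and Alice never reaches her store. By Lemma~\ref{lem:heavy} the players alternate and stay in their own rows. Outside the segment Alice can move only to its right, and Bob only to its left. This proves item~2.

Suppose a sow of Bob's line stones ends in the trap, to the left of all earlier such sows. It lands in an empty pit opposite an intact wall, so its last stone leaves the row in a capture. There are at most $M_0$ such sows, and each advances at most $M_0$ columns. Hence the line stones never pass the trap, and they supply at most $J$ moves. Each of the $5H$ clock stones captures on its first move. The lane stone is removed on its first move under the empty capture rule. Under the other rule it makes $5H$ moves, the last of which captures the rightmost wall of the clock.
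\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part~2]
\emph{True formulas.} Alice follows Theorem~\ref{thm:line}, and saves any remaining targets if Bob's part of the segment empties. The trigger now holds $M_0+p$ stones. She selects it, and the first three pits of the first cell become $(2,0,1)$. Three moves turn them into $(0,1,2)$, $(0,0,3)$ and $(0,0,0)$, and the last of these adds a stone to the next cell. The chain thus supplies $6H$ moves. Under the nonempty-opposite rule the final stone stays on the runway and supplies $6H$ more. By Lemma~\ref{lem:light}, Bob has at most $J+5H+1<6H$ moves under the empty capture rule, and at most $J+10H<12H$ under the other. So his row empties first, and Alice collects the prize.

\emph{False formulas.} Bob follows his winning line strategy and then uses his clock and lane. Suppose Alice selects no heavy pit. Then she saves at most $p-1$ targets, so the trigger is selected at most $p$ times and never reaches the chain. Each cell is left with its own two movable stones, which cannot pass its walls. They supply at most two moves under the empty capture rule, and at most four under the other. Alice makes at most $DM_0\le J$ moves in the segment. In all she has at most $J+p+4H<5H$ moves, respectively $J+p+8H<10H$. Bob outlasts these by Lemma~\ref{lem:light}. So she must select a heavy pit, and Lemma~\ref{lem:heavy} applies.

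In both cases the loser's score is at most a number $B$ that is polynomial in the formula size and independent of $G'$. Take $G'=(2B+G)^{\lceil1/\varepsilon\rceil}$, increased by a constant if necessary so that $M^\varepsilon<M/2$. Then $B\le M^\varepsilon$, and the board has polynomial size.
\end{proof}

\section{Consequences and open questions}\label{sec:consequences}

\paragraph{Approximation.} Let $V$ be the largest final score that Alice can guarantee. An approximation within a factor $\alpha$ is a number between $V/\alpha$ and $V$.

\begin{corollary}[Approximation]\label{cor:approx}
For every fixed $0<\varepsilon<1/5$, it is $\PSPACE$-hard to approximate $V$ within $M^{1-\varepsilon}$ under either capture rule, and within $M^{1/5-\varepsilon}$ without captures.
\end{corollary}
\begin{proof}
In an instance of $\Gap(\gamma)$, either $V>M/2$ or $V\le M^\gamma$. An approximation within $M^{1-\gamma}/2$ separates these cases. Apply Theorem~\ref{thm:main} with $\gamma=\varepsilon/2$ and $\gamma=4/5$, taking $M$ large.
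\end{proof}

\paragraph{A limit on the gap.} Captures are not needed for hardness, but they appear to be needed for the largest gaps. The following is proved in Appendix~\ref{app:limit}.

\begin{proposition}[Large gaps without captures]\label{prop:limit}
Without captures, and with or without the bonus rule, $\Gap(1/10)$ can be solved in polynomial time with an $\mathsf{NP}$ oracle.
\end{proposition}

\paragraph{Open questions.}
\begin{itemize}
\item \emph{The critical exponent.} Unless $\PSPACE=\PNP$, the infimum of the exponents $\gamma$ for which $\Gap(\gamma)$ is $\PSPACE$-hard without captures lies in $[1/10,4/5]$. We have not determined it.
\item \emph{Binary counts.} Our lower bounds carry over to binary counts. They do not decide whether that version is in $\PSPACE$, a question raised in~\cite{DM}.
\item \emph{Small piles.} Our positions contain large piles. Is Kalah with captures hard when every pit starts with a bounded number of stones?
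\end{itemize}

\appendix

\section{Proof of the collapse lemma}\label{app:collapse}

We use the notation of Section~\ref{sec:construction}. Call Bob's pits at positions above $40W$ his \emph{main pits}. The \emph{period} begins with Alice's first heavy move, which puts stones in main pits. It lasts until the game ends or all main pits are empty. Just before the period Bob's row holds at most $S_0$ stones, and during it he selects only main pits.

A \emph{visit} is a maximal part of one of Alice's sows that lies in Bob's row. It is \emph{complete} if it reaches position $N$. Let $h$ be the number of complete visits in the period, $j$ the number of distinct prize pits selected, and $f$ the number of stones that Bob sows into Alice's row. The first selection of a wall makes a complete visit, so $h+j\ge1$. The first selection of a prize pit puts a stone at each of Bob's positions $1,\ldots,N/2$. We call these \emph{prize deposits}.

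\paragraph{Bob returns few stones.} We show by induction over the moves that
\begin{equation}\label{eq:feed}
f\le S_0+256W^2=O^*(X^{18}).
\end{equation}
In particular $f<N$, so no sow of Bob returns to his row. Assume~\eqref{eq:feed} so far. By~\eqref{eq:mass}, Alice has put at most $S+f\le4NW$ stones in Bob's row apart from prize deposits. So each main pit has been reached by at most $K+N/10$ visits. At most $16W$ visits have reached position $3N/4$, since each of them leaves at least $N/4$ stones that are not prize deposits.

Within his row, Bob sows only into empty pits. A pit therefore holds what Alice has added to it during the period since it was last empty, together with either its count at the start of the period or at most one stone sown by Bob. So a main pit at a position at most $3N/4$ holds at most $S_0+K+N/10<N/4$ stones, and its sow does not reach the store.

Consider a later pit, at distance $d$, to which Alice has added $y$ stones since it was last empty. Selecting it returns at most $(y+1-d)_+$ stones, plus its starting count if this is its first selection in the period. Over all selections of the pit, the values of $y$ sum to at most $16W$. The term $(y+1-d)_+$ is at most $y$, and it vanishes if $d>16W$. Summing over the pits gives~\eqref{eq:feed} after the next move. We have also shown that $h\le16W$.

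Suppose now, for a contradiction, that the period ends because a move leaves all main pits empty. We count the moves of both players in the period.

\paragraph{Bob's moves.} Give a pile of $c$ stones at distance $d$ the weight $1+\sum_{i=1}^c(d-i)_+$. A single stone has weight $d$. So every Bob move lowers the total weight of the main pits by exactly one, and this total ends at zero. The $i$-th stone that Alice adds to a main pit raises the total by at least $(d-S_0-i)_+$. Every main pit receives at least $h$ stones, and those at positions at most $N/2$ receive at least $j$. Hence the number of Bob's moves is at least each of
\begin{align}
h\,(N-40W-S_0-h)^2/2&=h\bigl(N^2/2-o(KN)\bigr),\label{eq:bobh}\\
j\,(N/2-40W)(N/2-S_0-K)&=j\bigl(N^2/4-o(N^2)\bigr).\label{eq:bobj}
\end{align}
At most $S_0+4NW+jN/2$ of these moves earn a bonus, since each of those stores a stone.

\paragraph{Alice's moves.} Let $\phi(p)$ count Alice's positions in $[p,N]$, omitting the prize pits that she does not select in the period. This function is nonincreasing, and it drops just after every pit that she selects. Moreover,
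\[
\Lambda:=\sum_{p=1}^N\phi(p)\le (N-K+j+1)^2/2+K^2.
\]
Let $\Psi$ be the sum of $\phi$ over the stones in her row, omitting the original stones of heavy pits not yet selected. Initially $\Psi\le NS_0$, and Bob adds at most $Nf$. Whenever one of her sows returns to her row, it has just made a complete visit, and that return adds at most $\Lambda$. Her moves are of three kinds.
\begin{itemize}
\item A move other than the first selection of a heavy pit lowers $\Psi$ by at least one, before its returns are counted.
\item The first selection of a prize pit adds at most $K^2$, before its returns are counted.
\item Consider the first selection of a wall at $p$ that has received $y$ stones. Its first return has $y'=\min\{y,N\}$ stones. Up to the end of that return, the change in $\Psi$ is
\[
\sum_{q>p}\phi(q)+\sum_{q\le y'}\phi(q)-y\phi(p)\le\sum_{q>p}\phi(q)+\sum_{q<p}\phi(q)\le\Lambda.
\]
We charge this to its first complete visit.
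\end{itemize}
Each complete visit is charged at most $\Lambda$, and at most $h$ walls are selected. So the number of Alice's moves is at most
\begin{equation}\label{eq:alice}
h\Lambda+jK^2+N(S_0+f)+h+j=h\Lambda+jK^2+o(KN).
\end{equation}

\paragraph{Comparison.} The period starts with Alice, so her moves are at least as many as Bob's moves that earn no bonus. If $j>10h$, then~\eqref{eq:alice} is at most $j(N^2/10+o(N^2))$, because $\Lambda\le N^2$. Bob has $o(jN^2)$ bonuses, so this contradicts~\eqref{eq:bobj}. If $j\le10h$, then $h\ge1$ and $j\le160W=o(K)$. Now~\eqref{eq:alice} is at most $h(N^2/2-KN+o(KN))$. Bob has $o(KN)$ bonuses, so this contradicts~\eqref{eq:bobh}.

So the game ends while Bob still has stones in his main pits, and hence with Alice's row empty. She has then made all $KN/2$ prize deposits, and Bob has returned only $f$ stones. She finishes with at most $S+f\le4NW$ stones. \qed

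\section{Large gaps without captures}\label{app:limit}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Put $k=\lfloor M^{1/10}\rfloor$. We may assume that both rows are nonempty. We may also assume that $k$ is large, since for bounded $M$ there are polynomially many positions. Under the promise, a player who can secure more than $k$ stones is the winner.

\emph{Easy cases.} For a player, let $\sigma$ be the store count plus the sum of $\min\{c,d\}$ over that player's piles, where $c$ is the count and $d$ the distance. Neither selecting the foremost pile nor receiving stones lowers $\sigma$. So the player can secure $\sigma$ stones. The owner of a pile of at least $(k+1)(2N+1)$ stones can also secure more than $k$. If neither test identifies the winner, each row has at most $k$ piles and $M\le2k(k+1)(2N+1)$. Hence $N\ge k^7$.

\emph{Far stones.} Call a stone or pile \emph{far} if its distance exceeds $k$. A player with more than $k$ far stones has $\sigma>k$. Consider a row with at most $k$ far stones, whose distances sum to $U$.
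\begin{enumerate}
\item[(a)] If no stone enters the row, its owner has at most $U+O(k^3)$ moves, and only $O(k^3)$ of them reach the store. Indeed, there are at most $U$ moves from far piles, and none reaches the store. The first selections of the last $k$ pits leave at most $k^2$ stones in those pits. Every other move there advances one of these stones or a formerly far stone.
\item[(b)] Always selecting the foremost far pile supplies at least $U-O(k^2)$ moves, none of which reaches the store. This remains true if stones arrive, provided there are never more than $k$ far stones. Indeed, arrivals are then confined to the first $k$ pits. So each far stone, after advancing $O(k)$ pits, travels alone until it ceases to be far.
\end{enumerate}

\emph{The algorithm.} Count a run of moves linked by bonuses as one turn. Let $T_A$ be the largest number of turns that Alice can complete when playing alone, without sowing into Bob's row or emptying her own. Define $T_B$ likewise. By~(a) such sequences have polynomial length, so an $\mathsf{NP}$ oracle lets us compute both numbers. Let $Y$ be Alice if $T_A>T_B$, and Bob otherwise, and let $Y'$ be the opponent. We claim that $Y$ is the winner.

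Player $Y$ follows a longest sequence of this kind until $Y'$ first sows into the row of $Y$ or runs out of stones. This happens by turn $T_{Y'}+1$ of $Y'$, and the sequence of $Y$ lasts that long. If $Y'$ runs out without passing on a stone, then each initial pile of $Y'$ had $c\le d$. So $Y'$ finishes with at most $k$ stones.

Otherwise $Y$ receives a stone at distance $N$ and switches to~(b). If $Y$ ever has more than $k$ far stones, then $Y$ secures more than $k$ stones. Suppose this never happens. Then no sow of $Y'$ returns to its own row. Apply~(a) to the row of $Y$ just before the first arrival, and~(b) just after it. This shows that $Y$ can play at least $T_Y+N-O(k^3)$ turns in all, without passing on a stone. By (a) and~(b) for the initial row of $Y'$, that player has at most $T_{Y'}+O(k^3)$ moves. Since $T_Y\ge T_{Y'}$ and $N\ge k^7$, the row of $Y'$ empties first. By~(a), $Y'$ finishes with $O(k^3)$ stones. In every case $Y$ secures more than $k$ stones.
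\end{proof}

\end{document}
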